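\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\bfseries\arabic{enumi}.}}

\newcommand{\A}{{\mathcal A}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\sfB}{{\sf B}}
\newcommand{\sfM}{{\sf M}}
\newcommand{\la}{{\lambda}}
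\newcommand{\bnbc}{$\beta${\bf nbc}}
\DeclareMathOperator{\ii}{i}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Spectra and Jordan Forms]
{Spectra and Jordan Forms of Gauss-Manin Connections for Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32S22, 14D05, 52C35, 55N25, 14T20}
\keywords{hyperplane arrangement, local system, Gauss-Manin connection,
tropical linear space}

\begin{abstract}
We determine the eigenvalues of the local monodromy along any
degeneration of a hyperplane arrangement, for every complex rank one
local system, and the Jordan form for every nonresonant one.  We also
answer a question of Terao: in the \bnbc{} basis, the entries of the
Gauss-Manin connection matrices are integral linear combinations of the
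weights.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\A$ be an essential arrangement of hyperplanes $H_j=\{f_j=0\}$,
$1\le j\le n$, in $\C^\ell$, and let $M$ be its complement.  Weights
$\bl\in\C^n$ define a rank one local system $\LL$ on $M$, with monodromy
$t_j=\exp(-2\pi\ii\la_j)$ about $H_j$.  When the hyperplanes move and the
combinatorial type stays fixed, the groups $H^q(M;\LL)$ form flat vector
bundles.  Their Gauss-Manin connections are the differential equations of
hypergeometric integrals \cite{AK}, and give solutions of the
Knizhnik-Zamolodchikov equations \cite{SV}.  As the arrangement
degenerates, the eigenvalues of the local monodromy govern the exponents
of these integrals, and its Jordan blocks govern their logarithmic terms.

Terao \cite{T} showed that, for suitable weights, the connection has
logarithmic poles when written in the \bnbc{} basis of \cite{FT}.  As
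reported in \cite{CO1}, he asked whether the eigenvalues of the residues
are integral linear combinations of the weights, and whether the same is
true of their entries.  The main theorem of Cohen and Orlik \cite{CO1}
answers the first question.  It does not say which combinations occur.
In \cite{CO2,CO3}, they compute the residues from those of a general
position arrangement.  In \cite{CO4}, they state that for a codimension
one degeneration and generic weights the residue is diagonalizable, with
spectrum in $\{0,\sum_{j\in S}\la_j\}$ for some set $S$.  Two
qualifications are needed.  The theorem of \cite{CO1} is formulated for
all loops in the moduli space, but fails for some loops that are not
local, see \ref{ex:global}.  The statement of \cite{CO4} does not hold for
every boundary divisor, since there can be $\ell+1$ distinct eigenvalues,
see \ref{ex:simplex}.

In this paper we treat all one-parameter degenerations, of any
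codimension.  It suffices to consider irreducible arrangements.  The orders
of vanishing of the minors of the $f_j$ define a polyhedral complex
$\Sigma$ in $\R^n$, a tropical linear space \cite{Sp}.  Each cell $F$
carries a limit arrangement, with complement $M_F$.  Each vertex $v$ is a
lattice point, and $\beta_v=|\chi(M_v)|$ is positive.  Let $\Psi^q$ be
the local monodromy on $H^q(M;\LL)$.  In Theorem \ref{thm:main} we prove
that, for all weights, the eigenvalues of $\Psi^\ell$ are exactly the
monomials $\bt^v=t_1^{v_1}\cdots t_n^{v_n}$, that no others occur in lower
degrees, and that
\[
\prod_{q}\det(x-\Psi^q)^{(-1)^{\ell-q}}=\prod_v(x-\bt^v)^{\beta_v}.
\]
The generalized eigenspace for $\tau$ is computed by a spectral sequence
on the subcomplex $\Sigma_\tau$ where the monomial takes the constant
value $\tau$.  This also bounds the Jordan blocks.

In Theorem \ref{thm:jordan} we give the number of Jordan blocks of each
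size whenever $\Sigma_\tau$ is bounded.  For a nonresonant local system,
unitary or not, this determines the whole Jordan form from the face poset
of $\Sigma_\tau$ and the limit arrangements.  For unbounded $\Sigma_\tau$
we do not obtain the Jordan form, and we show in \ref{ex:resonant} that
these data no longer determine it.

Theorem \ref{thm:entries} answers Terao's second question affirmatively
for all arrangements.  To our knowledge, it had remained open.
Corollary \ref{cor:residue} then gives the characteristic polynomial and
the Jordan form of every residue matrix.

Several ideas are borrowed.  The toric model of Section \ref{sec:deg} goes
back to Kapranov \cite{Ka}, see also \cite{HKT}.  For trivial coefficients,
our spectral sequence is the topological counterpart of the exact sequence
of Orlik-Solomon algebras in \cite{EMPV}.  Reading Jordan blocks from a
tropical formula for the weight polynomial is the method that Katz and
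Stapledon \cite{KS,Stp} developed for constant coefficients.  The passage
from torsion characters to arbitrary ones is in the spirit of Budur and
Wang \cite{BW}.  Section \ref{sec:GM} uses the flag forms of Schechtman and
Varchenko \cite{SV}.

\section{Degenerations}
\label{sec:deg}

Put $f_0=1$ and $E=\{0,1,\dots,n\}$, so that $0$ indexes the hyperplane at
infinity.  The combinatorial type $\cT$ of $\A$ is the matroid of rank
$\ell+1$ on $E$ defined by $f_0,\dots,f_n$.  We identify a matroid with its
set of bases.  An edge $X$ of the projective closure of $\A$ is {\em dense}
if $\{j\in E\mid X\subseteq H_j\}$ is connected in $\cT$.  Set
$\la_0=-\sum_{j\ge1}\la_j$ and $\la_X=\sum_{X\subseteq H_j}\la_j$.  By
\cite{STV}, we have $H^q(M;\LL)=0$ for $q\ne\ell$ if
\begin{equation}\label{eq:STV}
\la_X\notin\Z_{\ge0}\quad\text{for every dense edge }X.
\end{equation}
In this paper, $\LL$ is called {\em nonresonant} if $\la_X\notin\Z$ for
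every dense edge $X$.

A {\em family} of type $\cT$ over a smooth connected variety $\sfB$ consists
of polynomials $f_1,\dots,f_n$ of degree one in $u_1,\dots,u_\ell$, with
coefficients regular on $\sfB$, which have type $\cT$ at every point.  The
complements form a fiber bundle $\pi:\sfM\to\sfB$, see \cite{Ra,T}.  Let
$\T=(\C^*)^n$, with coordinates $z_1,\dots,z_n$, and put $z_0=1$.  We
embed $\sfM$ in $\T\times\sfB$ by $z_j=f_j$.  We write $\LL$ for the local
system on $\T$ with monodromy $\bt=(t_1,\dots,t_n)$, and for its pullbacks.
The Gauss-Manin connection is the flat connection whose horizontal sections
form $R^q\pi_*\LL$.

A {\em degeneration} is a family over $C\setminus\{o\}$, where $o$ is a
point of a smooth algebraic curve $C$.  The coefficients may have poles at
$o$.  After shrinking $C$, we fix an \'etale function $s:C\to\C$ which
vanishes exactly at $o$.  Let $M$ be a fiber near $o$, and let $\Psi^q$ be
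the monodromy of $H^q(M;\LL)$ about $o$.  The meridian of any boundary
divisor of the moduli space arises in this way, from a transverse curve.

\begin{rem}\label{rem:reducible}
If $\cT$ has $c$ connected components, then $\sfM$ is the product of
$(\C^*)^{c-1}$ with the fiber product of the families defined by the
components.  The local system splits accordingly.  So the monodromy is the
tensor product of the monodromies of the components and the identity on the
cohomology of the torus factor.  From now on we assume that $\cT$ is
connected and that $\ell\ge1$.
\end{rem}

Fix a degeneration.  For $B\in\cT$, let $\Delta_B$ be the determinant of the
coefficients of the $f_j$, $j\in B$, and let $\nu(B)=\ord_o\Delta_B$.
Identify $\R^n$ with $\R^E/\R(1,\dots,1)$ by setting $w_0=0$, and write
$e_S$ for the class of the indicator vector of $S\subseteq E$.  For
$w\in\R^n$, put $w(B)=\sum_{j\in B}w_j$ and
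\[
\cT_w=\{B\in\cT\mid w(B)-\nu(B)\text{ is maximal}\}.
\]
Let $V(s)\subset\C^E$ be the linear space parametrized by the homogenized
$f_j$.  Multiply its $j$-th coordinate by $s^{-w_j}$ and let $s\to0^+$.  The
limit is a linear space $V_w$.  Its Pl\"ucker coordinates are the leading
coefficients of the $\Delta_B$ for $B\in\cT_w$, and are zero otherwise.
Thus $\cT_w$ is the matroid of $V_w$.  Put
$M_w=V_w\cap\{z_0=1\}\cap\T$.  This is nonempty exactly when $\cT_w$ has no
loops.  It is then the complement of the {\em limit arrangement} at $w$,
which may have repeated hyperplanes.

The sets on which $\cT_w$ is constant are the relative interiors of the
cells of a polyhedral decomposition of $\R^n$, dual to a subdivision of the
matroid polytope of $\cT$, see \cite{Sp}.  For a cell $F$ we write $\cT_F$,
$V_F$, $M_F$.  The linear space parallel to $F$ is spanned by the $e_S$, with
$S$ a connected component of $\cT_F$.  The corresponding subtorus
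$\T_F\subseteq\T$ preserves $M_F$, so
\[
M_F\cong\T_F\times X_F,\qquad\text{where }X_F=M_F/\T_F.
\]
Since $\cT$ is connected, every cell has a vertex.  If $v$ is a vertex, then
$\cT_v$ is connected, and $v_i-v_j\in\Z$ whenever two bases of $\cT_v$
differ by exchanging $i$ and $j$.  Hence $v\in\Z^n$.  Moreover,
$\beta_v=(-1)^\ell\chi(M_v)$ is the beta invariant of $\cT_v$, which is
positive by \cite{Cr}.

Let $\Sigma$ be the complex of cells $F$ with $M_F\ne\emptyset$.  For
$\tau\in\C^*$, define the subcomplex
\[
\Sigma_\tau=\{F\in\Sigma\mid\bt^w=\tau\text{ for all lattice points $w$ in
the affine span of }F\}.
\]
Equivalently, $\LL$ is trivial on $\T_F$, and $\bt^v=\tau$ for a vertex $v$
of $F$.  In this case $\LL$ descends to a local system $\LL_F$ on $X_F$.

\begin{lem}\label{lem:bounded}
If $\LL$ is nonresonant, then $\Sigma_\tau$ is bounded for every $\tau$.
\end{lem}
\begin{proof}
Otherwise $\Sigma_\tau$ contains a ray $F=v+\R_{\ge0}e_S$, where $S$ is one
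of the two components of $\cT_F$.  Going far out on the ray, we see that
the bases in $\cT_F$ maximize $|B\cap S|$ over $\cT$.  So $S$ has the same
rank in $\cT_F$ as in $\cT$.  Each $j\notin S$ lies in a basis of $\cT_F$,
so $f_j$ is not in the span of the $f_i$, $i\in S$.  Hence $S$ is the set of
hyperplanes containing an edge $X$.  A decomposition of $S$ in $\cT$ would
decompose $S$ in $\cT_F$, so $X$ is dense.  But $\bt^{e_S}=1$, which means
that $\la_X\in\Z$.
\end{proof}

The domains of linearity of $\max_B(w(B)-r\nu(B))$ on
$\R^n\times\R_{\ge0}$ define a fan.  Let $\XX$ be its toric variety.  It has
torus $\T\times\C^*$, and the last coordinate $s:\XX\to\C$ is a projective
morphism.  The orbits over $s=0$ correspond to the closed cones $\sigma_F$
over $F\times\{1\}$, for all cells $F$.  Since $F$ contains a lattice point,
the orbit of $\sigma_F$ is $O_F=\T/\T_F$.  A choice of complement to $\T_F$
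in $\T$ identifies the affine chart of $\sigma_F$ with $Z_F\times O_F$.
Here $Z_F$ is an affine toric variety of dimension $\dim F+1$ with a fixed
point $0$, and $s$ is a monomial on $Z_F$.

Let $\cX$ be the closure of $\sfM$ in $\XX\times_\C C$, and let $\cX_0$ be
its fiber over $o$.

\begin{prop}\label{prop:model}
If $F\notin\Sigma$, then $\cX\cap O_F=\emptyset$.  If $F\in\Sigma$, then
$\cX\cap O_F=X_F$, and the projection of $\cX$ to $Z_F$ is smooth in a
neighborhood of $X_F$.
\end{prop}
\begin{proof}
Choose $B\in\cT_F$.  By Cramer's rule, $\sfM$ is defined in the torus by the
$n-\ell$ functions
\[
\rho_j=1-\sum_{i\in B}\pm\frac{\Delta_{B-i+j}}{\Delta_B}\,\frac{z_i}{z_j},
\qquad j\in E\setminus B.
\]
A nonzero term, with $B'=B-i+j$, is a unit at $o$ times the monomial
$s^{\nu(B')-\nu(B)}z_i/z_j$.  At $w\in F$ this monomial has order
$(w(B)-\nu(B))-(w(B')-\nu(B'))\ge0$.  So it is regular on $Z_F\times O_F$,
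and it vanishes on $O_F$ unless $B'\in\cT_F$.  Thus the restrictions of the
$\rho_j$ to $O_F$, pulled back to $\T$, are the linear equations of $V_F$
relative to $B$, divided by $z_j$.

If $j$ is a loop of $\cT_F$, then $\rho_j=1$ on $O_F$.  If there are no
loops, the $\rho_j$ cut out $X_F$ in $O_F$, with independent differentials.
By the Jacobian criterion, their zero scheme is smooth over $Z_F$ near
$X_F$.  The preimage of the open torus of $Z_F$ is therefore dense in it, so
it coincides with $\cX$ near $X_F$.
\end{proof}

Consequently $\cX_0$ is stratified by the $X_F$, $F\in\Sigma$.  The closure
$\overline X_F=\bigcup_{G\supseteq F}X_G$ is a projective variety of
dimension $\ell-\dim F$.  It depends only on $V_F$, being the closure of
$X_F$ in the toric variety of the matroid polytope of $\cT_F$.

\section{Representations}
\label{sec:reps}

We now describe the local monodromy representation for arbitrary weights.
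We use the space of Kato and Nakayama \cite{KN}, which is elementary in the
toric setting.

Let $\XX_{\ge0}$ be the closure in $\XX$ of the positive real torus.  The
multiplication map $\XX_{\ge0}\times(S^1)^n\times S^1\to\XX$ is proper and
surjective, and is a homeomorphism over the open torus.  In this section,
restrict $\cX$ and $\sfM$ to a small disk $|s|<\epsilon$, and let
$\cX^{\log}$ be the preimage of $\cX$.  It contains $\sfM$, and $\LL$ extends
to it through the projection to $(S^1)^n$.  Polar coordinates for $s$ give a
proper map $\cX^{\log}\to[0,\epsilon)\times S^1$.  Let $Y$, $Y_F$,
$\overline Y_F$ be the preimages of $\cX_0$, $X_F$, $\overline X_F$, and let
$\varpi:Y\to S^1$ be the induced map.

\begin{lem}\label{lem:log}
\begin{enumerate}
\item The sheaf $R^q\varpi_*\LL$ is the local system on $S^1$ with fiber
$H^q(M;\LL)$ and monodromy $\Psi^q$.
\item Let $v$ be a vertex of $F\in\Sigma$.  Then
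$R^q\varpi_*(\LL|_{\overline Y_F})$ is the local system with fiber
$H^q(M_F;\LL)$ and scalar monodromy $\bt^v$.
\end{enumerate}
\end{lem}
\begin{proof}
By Proposition \ref{prop:model}, near a point of $Y_G$ the space
$\cX^{\log}$ is the product of a neighborhood of $0$ in $(Z_G)_{\ge0}$ and a
manifold.  Upper bounds on a set of generating monomials define a basis of
neighborhoods of $0$.  Each of these meets each orbit of the positive torus
in a nonempty set which is convex in logarithmic coordinates.  So the point
has a basis of neighborhoods whose intersections with $\sfM$, and with $Y_F$
for $F\subseteq G$, are contractible.  It follows that the derived direct
image of $\LL$ under $\sfM\subset\cX^{\log}$ equals $\LL$ along $Y$.  Proper
base change now gives the first assertion.

In the same way, the derived direct image of $\LL$ under
$Y_F\subset\overline Y_F$ is $\LL$, so we may replace $\overline Y_F$ by
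$Y_F$ in the second assertion.  The fiber of $Y_F$ over $1\in S^1$ is the
quotient of $M_F$ by the positive real part of $\T_F$, and is homotopy
equivalent to $M_F$.  The circle $\{(\zeta^v,\zeta)\mid\zeta\in S^1\}$ fixes
$O_F$ pointwise, so it acts on $Y_F$.  This action identifies $Y_F$ with the
product of its fiber and $S^1$.  Under this identification, $\LL$ is the
external product of its restriction to the fiber and the local system on
$S^1$ with monodromy $\bt^v$.
\end{proof}

Write $H^q(M;\LL)_\tau$ for the generalized $\tau$-eigenspace of $\Psi^q$.

\begin{thm}\label{thm:ss}
For all weights and all $\tau$, there is a spectral sequence
\[
E_1^{p,q}=\bigoplus_{\substack{F\in\Sigma_\tau\ \mathrm{bounded}\\ \dim F=p}}
H^q(M_F;\LL)\ \Longrightarrow\ H^{p+q}(M;\LL)_\tau .
\]
It is compatible with the monodromy, which acts on $E_1$ as the scalar $\tau$.
\end{thm}
\begin{proof}
Orient the bounded cells of $\Sigma$.  Restriction maps, with incidence
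signs, give a complex of sheaves on $Y$,
\[
0\to\LL\to\bigoplus_{\dim F=0}\LL|_{\overline Y_F}\to
\bigoplus_{\dim F=1}\LL|_{\overline Y_F}\to\cdots,
\]
where the sums are over bounded cells.  Its stalk at a point of $Y_G$ is the
augmented cellular cochain complex of the union of the bounded faces of $G$.
This union is contractible, since $G$ is a polyhedron with a vertex.  So the
complex is exact.  Apply $R\varpi_*$.  By Lemma \ref{lem:log}, we obtain a
spectral sequence of local systems on $S^1$, and we take its generalized
$\tau$-eigenspace.  By the K\"unneth formula, $H^*(M_F;\LL)=0$ unless $\LL$
is trivial on $\T_F$.  So only the cells of $\Sigma_\tau$ remain.
\end{proof}

\begin{thm}\label{thm:main}
For any degeneration and any system of weights, the following hold, where
$v$ runs over the vertices of $\Sigma$.
\begin{enumerate}
\item The set of eigenvalues of $\Psi^\ell$ is exactly $\{\bt^v\}$.  It
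contains the eigenvalues of every $\Psi^q$.
\item We have
$\prod_q\det(x-\Psi^q)^{(-1)^{\ell-q}}=\prod_v(x-\bt^v)^{\beta_v}$.
\item A Jordan block of $\Psi^q$ with eigenvalue $\tau$ has size at most
$1+\min(q,d_\tau)$, where $d_\tau$ is the largest dimension of a bounded cell
of $\Sigma_\tau$.  If $d_\tau=0$, then
$H^q(M;\LL)_\tau\cong\bigoplus_{\bt^v=\tau}H^q(M_v;\LL)$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{thm:ss}, $H^q(M;\LL)_\tau$ vanishes unless $\Sigma_\tau$ has
a vertex.  It has a filtration with quotients $E_\infty^{p,q-p}$,
$0\le p\le\min(q,d_\tau)$, on which the monodromy is scalar.  This proves the
third assertion, and shows that every eigenvalue is some $\bt^v$.  Since
$\chi(M_F)=0$ when $\dim F>0$, taking Euler characteristics gives
\[
\sum_q(-1)^{\ell-q}\dim H^q(M;\LL)_\tau=\sum_{\bt^v=\tau}\beta_v,
\]
which is the second assertion.

It remains to show that each $\bt^v$ is an eigenvalue of $\Psi^\ell$.  Let
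$\Lambda$ be the ring of Laurent polynomials in $t_1,\dots,t_n$, and let $D$
be the $\ell$-th cohomology of $M$ with coefficients in the universal rank
one local system over $\Lambda$.  It is a finitely generated
$\Lambda[x]$-module, with $x$ acting by monodromy.  As $M$ has the homotopy
type of a finite complex of dimension $\ell$, the specialization of $D$ at
$\bt$ is $H^\ell(M;\LL)$.  So the support of $D$, a closed set, consists of
the pairs $(\bt,\tau)$ for which $\tau$ is an eigenvalue of $\Psi^\ell$.  For
nonresonant $\bt$ the lower cohomology vanishes, and the support contains
$(\bt,\bt^v)$ because $\beta_v>0$.  Hence it contains $(\bt,\bt^v)$ for all
$\bt$.
\end{proof}

\section{Jordan Forms}
\label{sec:jordan}

Let $J_k(\tau)$ be the number of Jordan blocks of $\Psi^\ell$ with size $k$
and eigenvalue $\tau$.  For a bounded cell $F\in\Sigma_\tau$, let $\PP_F$ be
the projective toric variety of the polytope $F$, and set
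\[
h_F(y)=\sum_i\dim IH^i(\PP_F)\,y^i,\qquad
I_F(y)=\sum_i\dim IH^i(\overline X_F;\LL_F)\,(-y)^i.
\]
The first is the toric $h$-polynomial, in the variable $y^2$, and depends
only on the face poset of $F$.  The second depends only on the limit
arrangement and the local system.

\begin{thm}\label{thm:jordan}
Suppose that $\Sigma_\tau$ is bounded.  Then $H^q(M;\LL)_\tau=0$ for
$q\ne\ell$, and
\begin{equation}\label{eq:jordan}
\sum_{k\ge1}J_k(\tau)\bigl(y^{\ell-k+1}+y^{\ell-k+3}+\dots+y^{\ell+k-1}\bigr)
=\sum_{F\in\Sigma_\tau}(-1)^{\ell-\dim F}h_F(y)\,I_F(y).
\end{equation}
If $\LL$ is nonresonant, this holds for every $\tau$.
\end{thm}

Thus $J_k(\tau)$ is the coefficient of $y^{\ell+k-1}$ minus that of
$y^{\ell+k+1}$ on the right.

Let $\NN$ be the rank one local system on $\T\times\C^*$ with monodromy
$(\bt,\tau^{-1})$.  Denote the inclusions by
$j:\sfM\to\cX\setminus\cX_0$ and $\iota:\cX\setminus\cX_0\to\cX$, and let
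$\psi$ be the unipotent nearby cycle functor for $s$, without shift.  Since
$\cX$ is proper over $C$,
\[
H^q(M;\LL)_\tau=H^q(\cX_0;\psi Rj_*\NN),\qquad
H^q_c(M;\LL)_\tau=H^q(\cX_0;\psi j_!\NN).
\]
On the torus of the chart $Z_G\times O_G$, the local system $\NN$ is an
external product.  Let $\NN_G$ be its factor on the torus $T$ of $Z_G$.  It is
trivial exactly when $G\in\Sigma_\tau$, and the other factor then restricts
to $\LL_G$ on $X_G$.

\begin{lem}\label{lem:stalks}
Let $G\in\Sigma\setminus\Sigma_\tau$.  Then $R\iota_*Rj_*\NN$,
$\psi Rj_*\NN$, and $\psi j_!\NN$ vanish on $X_G$.  So does the intersection
complex $IC(\overline X_F;\LL_F)$, for every $F\in\Sigma_\tau$.
\end{lem}
\begin{proof}
Consider $R\iota_*Rj_*\NN$, $R\iota_*j_!\NN$, and $IC(\overline X_F;\LL_F)$.
By Proposition \ref{prop:model} and smooth base change, each is, near a point
of $X_G$, the pullback of the analogous complex $\KK$ on $Z_G$, formed from
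$\NN_G$.  The pullback of $\KK$ under the action $T\times Z_G\to Z_G$ is
$\NN_G\boxtimes\KK$.  Indeed, this holds on the orbit from which $\KK$ is
extended, and it is preserved by each of the extensions.  Restrict to
$T\times\{0\}$.  We find that the constant sheaf on $T$ with stalk
$H^i(\KK_0)$ is isomorphic to its tensor product with $\NN_G$.  As $\NN_G$ is
nontrivial, $\KK_0=0$.  The assertions about $\psi$ follow from the Wang
sequence.
\end{proof}

For $F\in\Sigma_\tau$, let $X'_F$ be the union of the $X_G$ with
$F\subseteq G\in\Sigma_\tau$.  It is open in $\overline X_F$, and $\LL_F$
extends over it.  The lemma gives
\begin{equation}\label{eq:IH}
IH^i(\overline X_F;\LL_F)=IH^i_c(X'_F;\LL_F).
\end{equation}

We recall some facts about weights.  If $\NN$ has finite monodromy, it is a
summand of the direct image of $\C$ under a finite cover.  By \cite{Sa}, the
cohomology groups and stalks above then carry weight filtrations, strictly
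compatible with the natural maps.  Hence
$W(H^*)=\sum_{i,m}(-1)^i\dim\Gr^W_mH^i\,y^m$ is additive in long exact
sequences.  The group $IH^i$ of a projective variety is pure of weight $i$.
On the nearby cycles of a polarizable variation of Hodge structure of weight
$\ell$, the weight filtration is the monodromy filtration centered at $\ell$.
So a Jordan block of size $k$ has weights $\ell-k+1,\ell-k+3,\dots,\ell+k-1$.

For cells $F\subseteq G$, let $g_{F,G}$ and $g^*_{F,G}$ be the
$g$-polynomials of the interval $[F,G]$ and of its opposite, evaluated at
$y^2$.  The stalk of the intersection complex of an affine toric variety at
its fixed point is pure, and its Poincar\'e polynomial is the $g$-polynomial
of the face poset of the cone \cite{DL}.  Stratifying $\PP_F$ by orbits gives
$h_F=\sum_{F'\subseteq F}(y^2-1)^{\dim F'}g^*_{F',F}$.  Stanley's inversion
formula \cite[\S8]{St} states that
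$\sum_{F'\subseteq F\subseteq G}(-1)^{\dim F}g^*_{F',F}\,g_{F,G}=0$ for
$F'\ne G$.  Therefore, for a bounded cell $G$,
\begin{equation}\label{eq:inversion}
\sum_{F\subseteq G}(-1)^{\dim F}h_F\,g_{F,G}=(1-y^2)^{\dim G}.
\end{equation}
All faces in these sums are nonempty.

\begin{proof}[Proof of Theorem \ref{thm:jordan}]
The last assertion follows from Lemma \ref{lem:bounded}.

If $G$ is bounded, then $Z_G\setminus\{s=0\}$ is the open torus, so $j$ is an
isomorphism near $X_G$.  If $G$ is unbounded, then $G\notin\Sigma_\tau$, and
Lemma \ref{lem:stalks} applies.  Hence $\psi j_!\NN\to\psi Rj_*\NN$ is an
isomorphism, and
\begin{equation}\label{eq:clean}
H^q_c(M;\LL)_\tau\xrightarrow{\ \sim\ }H^q(M;\LL)_\tau .
\end{equation}
Since $M$ is smooth and affine, these groups vanish for $q\ne\ell$.  If
$\Sigma_\tau$ is empty, both sides of \eqref{eq:jordan} are zero.  So assume
that $\tau=\bt^v$ for a vertex $v$.

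{\em Suppose first that $\bt$ has finite order.}  The image of
$R^\ell\pi_!\NN\to R^\ell\pi_*\NN$ is pure of weight $\ell$, because the
source has weights at most $\ell$ and the target has weights at least $\ell$.
By \eqref{eq:clean}, the unipotent nearby cycles of this image are
$H^\ell(M;\LL)_\tau$.  So the left side of \eqref{eq:jordan} is
$(-1)^\ell W(H^*(\cX_0;\psi Rj_*\NN))$.

We compute this one stratum at a time.  Only the $X_G$ with
$G\in\Sigma_\tau$ contribute.  By Proposition \ref{prop:model}, the
restriction of $\psi Rj_*\NN$ to such a stratum is the tensor product of
$\LL_G$ with the stalk of $\psi\C$ at $0\in Z_G$.  As in Lemma
\ref{lem:log}, this stalk has cohomology $H^*(\T_G)$.  It is a quotient of
the cohomology $H^*(T)$ of the stalk of $R\iota_*\C$, so it has weight $2i$
in degree $i$.  Writing $W_G=W(H^*_c(X_G;\LL_G))$, we obtain
\[
W(H^*(\cX_0;\psi Rj_*\NN))=\sum_{G\in\Sigma_\tau}(1-y^2)^{\dim G}\,W_G.
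\]
Along $X_G$, the variety $\overline X_F$ is smooth over the affine toric
variety of a cone with face poset $[F,G]$.  So purity and \eqref{eq:IH} give
\[
I_F=\sum_{F\subseteq G\in\Sigma_\tau}g_{F,G}\,W_G.
\]
Multiply by $(-1)^{\dim F}h_F$, sum over $F\in\Sigma_\tau$, and apply
\eqref{eq:inversion}.  This proves \eqref{eq:jordan}.

{\em Now let $\bt$ be arbitrary.}  For $\bt'\in(\C^*)^n$, put
$\tau'=(\bt')^v$.  Let $\inv(\bt')$ consist of the complex $\Sigma_{\tau'}$,
the numbers $J_k(\tau')$, and the polynomials $I_F$, $F\in\Sigma_{\tau'}$,
all formed with $\bt'$.  It suffices to find $\bt'$ of finite order with
$\inv(\bt')=\inv(\bt)$.

The function $\inv$ is constructible.  Indeed, $\Sigma_{\tau'}$ is determined
by finitely many monomial equations.  The monodromy is induced by a chain map
of a finite complex of free $\Lambda$-modules.  For fixed $\Sigma_{\tau'}$,
the groups \eqref{eq:IH} are computed from a finite triangulation by
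matrices whose entries are Laurent polynomials in $\bt'$.

By Cassels' embedding theorem \cite{Ca}, there are an odd prime $p$ and an
embedding $\Q(t_1,\dots,t_n)\to\Q_p$ under which all $t_j$ are units.  Extend
it to an isomorphism $\C\cong\overline\Q_p$ of coefficient fields.  Then
$\bt^a$ is defined for $a\in\widehat\Z$, and depends only on the image of $a$
in $\Z_p\times\Z/(p-1)$.  It defines an \'etale local system on $\T$, and the
comparison theorems of \cite[\S6.1]{BBD} and \cite[Exp.~XIV]{SGA} compute
$\inv(\bt^a)$ in \'etale cohomology.  The degeneration and the varieties
$\overline X_F$ are defined over a finitely generated field $K\subset\C$.  An
automorphism of $\C$ over $K$ acts on the fundamental group
$\widehat\Z(1)^n$ of $\T$ by the cyclotomic character.  It replaces a
generator of the inertia group at $o$ by another generator, which does not
change the Jordan type of the unipotent part.  Hence
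$\inv(\bt^a)=\inv(\bt)$ for all $a$ in the image of the cyclotomic
character.  This image is open in $\widehat\Z^\times$, as $K$ is finitely
generated.

Choose $d$, divisible by $p(p-1)$, so that the image contains all units
congruent to $1$ modulo $d$.  For an integer $m\equiv1\pmod d$, take $a$
equal to $m$ at $p$ and to $1$ at the other primes.  This gives
$\inv(\bt^m)=\inv(\bt)$.  Let $\Gamma$ be the Zariski closure of the group
generated by $\bt$, with identity component $\Gamma^0$.  We may assume that
$[\Gamma:\Gamma^0]$ divides $d$.  Then the powers $\bt^m$ are Zariski dense
in $\bt\Gamma^0$.  Being constructible, $\inv$ takes the value $\inv(\bt)$ on
a nonempty open subset of $\bt\Gamma^0$.  This subset contains points of
finite order, since they are dense in $\Gamma$.
\end{proof}

\section{Connections}
\label{sec:GM}

We now return to a family over an arbitrary base $\sfB$, and assume that the
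weights satisfy \eqref{eq:STV}.  We use \cite{OT} as a general reference for
the Orlik-Solomon algebra.

Let $A$ be the Orlik-Solomon algebra of the affine arrangement over $\Z$,
with generators $a_1,\dots,a_n$.  Put $\omega_j=d\log f_j$ and
$\eta_j=\la_j\omega_j$, where $d$ is the differential on the total space
$\sfM$.  For an increasing tuple $I$, write $a_I$, $\omega_I$, $\eta_I$ for
the products.  For $J=(j_0,\dots,j_q)$, put
$\partial a_J=\sum_k(-1)^ka_{J-j_k}$.  Following \cite{SV}, associate to a
homomorphism $\phi:A^\ell\to\Z$ the form
\[
\Xi(\phi)=\sum_{|I|=\ell}\phi(a_I)\,\eta_I.
\]

Let $\xi=(X_1\supset\dots\supset X_\ell)$ be a flag of affine edges, with
$\codim X_p=p$.  The iterated residue along $\xi$ is a homomorphism
$\phi_\xi:A^\ell\to\Z$.  It takes the value $1$ on
$a_{j_1}\cdots a_{j_\ell}$ if $X_p=H_{j_1}\cap\dots\cap H_{j_p}$ for all $p$,
and vanishes on monomials that cannot be reordered in this way.  Put
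$\eta(X)=\sum_{X\subseteq H_j}\eta_j$.  Subtracting from each factor the
preceding one shows that
\[
\eta(X_1)\wedge\dots\wedge\eta(X_\ell)=\Xi(\phi_\xi).
\]
An {\bf nbc} set of size $\ell$ defines a flag, in which $X_p$ is the
intersection of its last $p$ hyperplanes.  Falk and Terao \cite{FT} prove
that the forms $\Xi(\phi_\xi)$ for the flags of the \bnbc{} sets restrict to
a basis of $H^\ell(M;\LL)$ on each fiber.  Up to a common sign, this is the
{\em \bnbc{} basis}.

\begin{lem}\label{lem:lattice}
For every $\phi:A^\ell\to\Z$, the coordinates of the class of $\Xi(\phi)$ in
the \bnbc{} basis are integers, independent of the weights and of the fiber.
\end{lem}
\begin{proof}
The $\phi_\xi$ of the {\bf nbc} sets are, up to sign, dual to the {\bf nbc}
basis of $A^\ell$.  So we may assume that $\phi=\phi_\xi$.  View flags as top
cochains on the order complex of the poset of affine edges.  It is shown in
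\cite[\S\S2--3]{FT} that $\xi\mapsto[\Xi(\phi_\xi)]$ factors through the top
reduced cohomology of this complex, and that the \bnbc{} flags form a basis
of this cohomology over $\Z$.
\end{proof}

Call an affine edge of dimension zero a {\em point} of $\A$.  If $P$ is a
point and $P\notin H_j$, then $f_j(P)$ is an invertible function on $\sfB$.

\begin{thm}\label{thm:entries}
There are integer matrices $N_{P,j}$, depending only on the ordered
combinatorial type, such that for every family and all weights satisfying
\eqref{eq:STV}, the Gauss-Manin connection in the \bnbc{} basis is
\[
\nabla=d+\sum_P\ \sum_{j:\,P\notin H_j}\la_j\,N_{P,j}\,d\log f_j(P).
\]
In particular, the entries of its residue along any boundary divisor are
integral linear combinations of the weights.
\end{thm}
\begin{proof}
Write $\equiv$ for congruence modulo the ideal generated by $2$-forms from
$\sfB$.  The form $\Xi(\phi)$ is closed.  So if
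$(\sum_j\eta_j)\wedge\Xi(\phi)\equiv\sum_k\theta_k\wedge\zeta_k$, with
$1$-forms $\theta_k$ from $\sfB$, then
$\nabla[\Xi(\phi)]=\sum_k\theta_k\otimes[\zeta_k]$.  We have
\begin{equation}\label{eq:wedge}
\Bigl(\sum_j\eta_j\Bigr)\wedge\Xi(\phi)
=\sum_{|J|=\ell+1}\phi(\partial a_J)\,\eta_J.
\end{equation}

Suppose that $\phi(\partial a_J)\ne0$.  Then some $\ell$ of the hyperplanes
indexed by $J$ meet in a point.  The remaining one misses this point, for
otherwise $\partial a_J=0$.  So the $f_j$, $j\in J$, form a basis of the
polynomials of degree at most one, and $1=\sum_{j\in J}c_jf_j$ for functions
$c_j$ on $\sfB$.  Let $J'$ be the set of $j\in J$ for which the hyperplanes
indexed by $J-j$ meet in a single point $P_j$.  Then $c_j=1/f_j(P_j)$ for
$j\in J'$, and $c_j=0$ otherwise.  The forms $d(c_jf_j)$, $j\in J'$, sum to
zero.  Hence
\[
\bigwedge_{j\in J'}\bigl(\omega_j-d\log f_j(P_j)\bigr)=0.
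\]
Multiply by $\omega_{J\setminus J'}$ and by $\prod_{j\in J}\la_j$, and
expand.  For $J=(j_0,\dots,j_\ell)$, this gives
\begin{equation}\label{eq:etaJ}
\eta_J\equiv\sum_{j_k\in J'}(-1)^k\la_{j_k}\,
d\log f_{j_k}(P_{j_k})\wedge\eta_{J-j_k}.
\end{equation}

For a point $P\notin H_j$ and $|I|=\ell$, define
\[
\phi_{P,j}(a_I)=
\begin{cases}
\phi(a_I-a_j\,\partial a_I)&\text{if }\bigcap_{i\in I}H_i=P,\\
0&\text{otherwise.}
\end{cases}
\]
This is a well defined homomorphism $A^\ell\to\Z$.  Indeed, $A^\ell$ is the
direct sum of the groups $A^\ell(\A_P)$, where $\A_P$ is the central
arrangement of the hyperplanes through $P$, and $\partial$ is well defined on
the subalgebra $A(\A_P)$.  If $j=j_k$ and $I=J-j_k$, then
$(-1)^k\partial a_J=a_I-a_j\,\partial a_I$.  So substituting \eqref{eq:etaJ}
in \eqref{eq:wedge} yields
\[
\nabla[\Xi(\phi)]=\sum_P\ \sum_{j:\,P\notin H_j}
\la_j\,d\log f_j(P)\otimes[\Xi(\phi_{P,j})].
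\]
Now apply Lemma \ref{lem:lattice}.
\end{proof}

Along a degeneration, the residue of the connection is the matrix
\[
\Omega(\bl)=\sum_{P,j}\la_j\,\ord_o(f_j(P))\,N_{P,j}.
\]

\begin{cor}\label{cor:residue}
For any degeneration and all weights satisfying \eqref{eq:STV},
\[
\det(x-\Omega(\bl))=\prod_v(x-v_1\la_1-\dots-v_n\la_n)^{\beta_v}.
\]
The Jordan blocks of $\Omega(\bl)$ with eigenvalue $\mu$ are given by
\eqref{eq:jordan} for the weights $\epsilon\bl$ and
$\tau=\exp(-2\pi\ii\epsilon\mu)$, where $\epsilon>0$ is small.
\end{cor}
\begin{proof}
No $\la_X$ is zero for a dense edge $X$, so $\epsilon\bl$ is nonresonant.  No
two eigenvalues of $\Omega(\epsilon\bl)=\epsilon\,\Omega(\bl)$ differ by a
nonzero integer.  So the monodromy for the weights $\epsilon\bl$ is conjugate
to $\exp(-2\pi\ii\epsilon\,\Omega(\bl))$.  Since the exponential is injective
near zero, the result follows from Theorems \ref{thm:main} and
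\ref{thm:jordan}.
\end{proof}

\section{Examples}
\label{sec:examples}

The following examples show that the hypotheses and ingredients of the above
results are needed.

\subsection{A Loop That Is Not Local}\label{ex:global}
Take the polynomials $u$, $u-b$, $u-1$ over $\sfB=\C\setminus\{0,1\}$, with
all weights $1/2$.  Let $\gamma_0,\gamma_1$ be the monodromies on $H^1$ of
the standard loops about $0$ and $1$.  By Theorem \ref{thm:main}, each has
eigenvalues $1,1$, while $\gamma_0\gamma_1$, which is inverse to the
monodromy at infinity, has eigenvalues $-1,-1$.  The trace identity in
$\mathrm{SL}_2$ shows that $\gamma_0\gamma_1^{-1}$ has trace $6$.  Its
eigenvalues $3\pm2\sqrt2$ are not monomials in $t_j=-1$.

\subsection{Smoothing Triple Points}\label{ex:triple}
Take an irreducible arrangement of $n+1$ projective lines with $m$ triple
points and no points of higher multiplicity, where $3$ divides $n+1$.  Deform
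it to general position, so that the minor of each triple point vanishes to
order one.  The origin is a vertex of $\Sigma$, and $M_0$ is the original
complement.  Each concurrent triple $S$ gives a vertex $e_S$, whose limit
arrangement consists of four generic lines.  The $\beta_v$ of these vertices
add up to $|\chi(M)|$, so there are no others.  The remaining bounded cells
are the segments $F=[0,e_S]$, for which $X_F$ is a thrice punctured sphere.

Let all weights be $1/3$.  They are nonresonant for general position, and
$\Sigma_1$ consists of all bounded cells.  By \eqref{eq:IH}, we have
$I_{e_S}=0$, and $I_F=-y$ for each segment.  Also
$IH^3(\overline X_0;\LL)=H^3_c(M_0;\LL)$.  The coefficient of $y^3$ in
\eqref{eq:jordan} gives
\[
J_2(1)=m-\dim H^1(M_0;\LL).
\]
So any formula for the Jordan form must involve resonant cohomology of the
limit arrangements, even when the moving arrangement is in general position.

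\subsection{Arrangements from Polyhedra}\label{ex:poly}
Consider affine functions $\alpha_k(w)=c_k+w_{i(k)}-w_{j(k)}$ on $\R^\ell$,
with $c_k\in\Z$ and $w_0=0$.  Assume that the pairs $\{i(k),j(k)\}$ form a
connected graph on $\{0,\dots,\ell\}$.  Assume also that the real
arrangement $\{\alpha_k=0\}$ is simple, that is, hyperplanes with a common
point are independent.  Put $u_0=1$ and $x_k=s^{c_k}u_{i(k)}/u_{j(k)}$.  The
polynomials $u_1,\dots,u_\ell$ and $u_{j(k)}(1-x_k)$ define a degeneration.

Use $u_i$ and $q_k=1-x_k$ as coordinates on $\T$, and let $w_i$, $m_k$ be the
corresponding coordinates on $\R^n$.  The leading form of the equation
$q_k=1-x_k$ is a monomial unless either $\alpha_k\ne0$ and
$m_k=\min(0,\alpha_k)$, or $\alpha_k=0$ and $m_k\ge0$.  When these conditions
hold for all $k$, the leading forms are independent by simplicity, and define
the limit arrangement.  So the cells of $\Sigma$, and their limit
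arrangements, are determined by the signs of the $\alpha_k$ and $m_k$.  The
vertices correspond to those of the real arrangement, and each has
$\beta_v=1$.

Suppose that $Q=\{w\mid\alpha_k(w)\ge0\text{ for all }k\}$ is nonempty.
Choose the weights of the function $\prod_k(1-x_k)^{\mu_k}$, where the $\mu_k$
are reciprocals of distinct large primes.  Then $\Sigma_1$ consists of the
cells on which all $m_k$ vanish.  These are the faces of $Q$.  If the face $G$
is cut out by the $\alpha_k$, $k\in I$, then the $x_k$, $k\in I$, identify
$X_G\subseteq X'_G$ with
$(\C\setminus\{0,1\})^I\subseteq(\C\setminus\{1\})^I$.  Note that
$H^*_c(\C\setminus\{1\};\LL)=0$ for each factor.

Let $\PP_Q$ be the toric variety of $Q$, which is smooth, and let
$L\in H^2(\PP_Q)$ be the ample class defined by $Q$.

\begin{prop}\label{prop:poly}
For these weights, the number of Jordan blocks of $\Psi^\ell$ with eigenvalue
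$1$ is the dimension of $H^*(\PP_Q)/L\,H^*(\PP_Q)$.
\end{prop}
\begin{proof}
By the Wang sequence, the number of blocks is the dimension of
$H^{\ell+1}(\cX_0;R\iota_*Rj_*\LL)$.  Filter $\cX_0$ by the dimension of the
strata.  By Lemma \ref{lem:stalks}, only the faces $G$ of $Q$ contribute.  The
$r$-th cohomology sheaf on $X_G$ is $\LL\otimes\bigwedge^r\Aff(G)$, of weight
$2r$.  Here $\Aff(G)$ is the space of affine functions on $G$, which records
monomials modulo those that are units along $X_G$.  The boundary map
$H^0(\{0\};\LL)\to H^1_c(\C\setminus\{0,1\};\LL)$ is an isomorphism.  So
$H^*_c(X_G;\LL)$ is one-dimensional, of degree $\codim G$ and weight zero.  We
obtain a spectral sequence with
\[
E_1^{p,r}=\bigoplus_{\codim G=p}\textstyle\bigwedge^r\Aff(G).
\]
By the K\"unneth formula on $X'_G$, the differential $d_1$ is the alternating
sum of the restrictions to facets.  The later differentials vanish, since
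different rows have different weights.

In total degree $\ell+1$, each face $G$ contributes its top exterior power.
Normalize a generator $[G]$ so that its product with the $\alpha_k$ vanishing
on $G$ is a fixed generator for $Q$.  The next lower exterior power is spanned
by the contractions of $[G]$ with evaluation at the points $w\in G$.
Applying $d_1$ to these gives the relations
\[
\sum_k\alpha_k(w)\,[G\cap\{\alpha_k=0\}]=0,\qquad w\in G,
\]
with the sum over the facets of $G$.  The differences of these relations, for
two points of $G$, are the standard relations presenting $H^*(\PP_Q)$ by the
classes of orbit closures \cite{FS,HS}.  Modulo these differences, the left
side is $L\cdot[G]$.
\end{proof}

\subsection{The Simplex}\label{ex:simplex}
Take $x_k=u_k/u_{k-1}$ for $1\le k\le\ell$, and $x_{\ell+1}=s/u_\ell$.  The
arrangement is
\[
u_1,\ \dots,\ u_\ell,\quad 1-u_1,\ u_1-u_2,\ \dots,\ u_{\ell-1}-u_\ell,\
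u_\ell-s,
\]
and $Q$ is a simplex.  For the weights of \ref{ex:poly}, we have $I_Q=1$, and
$I_G=0$ for the proper faces.  The right side of \eqref{eq:jordan} is
$1+y^2+\dots+y^{2\ell}$, so $\Psi^\ell$ is a single block of size $\ell+1$.
Thus the bound in Theorem \ref{thm:main} is attained.

For generic weights, the same degeneration has $\ell+1$ distinct eigenvalues.
It has codimension one, since the first $2\ell$ hyperplanes determine the
affine coordinates and $s$ is the only modulus.  For $\ell=2$, with the
hyperplanes numbered as listed, the residue has eigenvalues $0$,
$\la_2+\la_5$, and $\la_1+\la_2+\la_4+\la_5$.

\subsection{Resonant Local Systems}\label{ex:resonant}
Apply \ref{ex:poly} with $\ell=4$ to the nine functions
\begin{gather*}
w_1+p_1,\qquad p_2-w_1,\qquad w_2-w_1+p_3,\qquad p_4-w_2,\\
w_3,\qquad w_3-w_1,\qquad w_3-w_2,\qquad w_4,\qquad w_4-w_1-p_5,
\end{gather*}
where $(p_1,\dots,p_5)=(6,12,6,b,3)$ and $b=16$ or $17$.  The real
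arrangement is simple if the signed sum of the constants around every cycle
of the graph is nonzero.  For a cycle using the fourth function, this sum is
$\pm b$ modulo $3$.  For the other cycles it is, up to sign, $6$ or a
difference of two of the numbers $-6,-3,0,6,12$.  So the arrangement is simple
for all real $b\in[16,17]$.  We obtain two degenerations of one type of
arrangement of $13$ hyperplanes in $\C^4$, and we give them the same weights.
They have the same poset of cells, the same limit arrangements, and the same
subposet $\Sigma_1$.

The bounded faces of $Q$ correspond to the subdivision of the quadrilateral
$-p_1\le w_1\le p_2$, $w_1-p_3\le w_2\le p_4$ into the domains of linearity of
$\max(0,w_1,w_2)$ and $\max(0,w_1+p_5)$.  There are five polygons: two
trapezoids, a parallelogram, a rectangle, and a pentagon.  By \cite{HS},
$\PP_Q$ retracts onto the union of their toric surfaces.  Its nonzero Betti
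numbers are $1,5,5$, in degrees $0,2,4$.  The parameters $p_i$ are
coordinates on $H^2$, and $L:H^2\to H^4$ is the Jacobian of the five areas.
After adding the area of one trapezoid to that of the other, these are
\[
p_3p_5+\tfrac12p_5^2,\quad p_1p_3+\tfrac12p_1^2,\quad p_2p_3,\quad
(p_1-p_5)p_4,\quad (p_2+p_5)p_4-\tfrac12p_2^2.
\]
At $(6,12,6,b,3)$, the common kernel of the first four differentials is
spanned by $(9,36,-18,-b,6)$.  On this vector the fifth differential has the
value $27(b-16)$.  By Proposition \ref{prop:poly}, $\Psi^4$ has six Jordan
blocks with eigenvalue $1$ when $b=16$, and five when $b=17$.

Thus, when $\Sigma_\tau$ is unbounded, the Jordan form can depend on the
lengths of the edges of $\Sigma$.  No formula in terms of the face poset and
the limit arrangements extends Theorem \ref{thm:jordan} to all weights.

\end{document}
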